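\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definit}[theo]{Definition}
\newtheorem{corol}[theo]{Corollary}

\title{Hamiltonian pseudo-representations\\ of arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humili\`ere proved that the uniform limit of a compactly supported pseudo-representation of a normed Lie algebra is a representation. We prove this for every Lie algebra. Under a boundedness condition, which is void in finite dimension and cannot be omitted in general, it is enough that the Hamiltonians of a set of generators have complete flows and converge on compact sets. The proof rests on a local Landau--Kolmogorov inequality for iterated Poisson brackets, with optimal exponents.

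We also show that the defect of an approximate representation is lower semicontinuous, with the optimal rate $\eps^{1/2}$, and that in every degree the sum of the norms of all iterated Poisson brackets is $C^0$ lower semicontinuous. Entov and Polterovich had obtained the latter in degrees two and three.
\end{abstract}

\section{Statement of results}

\subsection{Pseudo-representations and local convergence}

Let $(M,\omega)$ be a symplectic manifold without boundary. Our conventions are $dH=\iota_{X_H}\omega$ and $\{H,K\}=dH(X_K)$. A smooth function $H$ is \emph{complete} if its flow $\phi_H^t$ exists for all times. We write $\|H\|_U=\sup_U|H|$ and $\|H\|=\|H\|_M\in[0,+\infty]$. Distances are measured in an auxiliary Riemannian metric.

For a real Lie algebra $\g$ and a linear map $\rho:\g\to C^\infty(M)$, put
$$B_\rho(f,g)=\{\rho(f),\rho(g)\}-\rho([f,g]).$$
Thus $\rho$ is a representation when $B_\rho=0$. Recall that $\g$ is \emph{normed} if it carries a norm with $|[f,g]|\leq C|f||g|$.

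\begin{definit}
A sequence of linear maps $\rho_n:\g\to C^\infty(M)$ is a \textnormal{pseudo-representation} if $\|B_{\rho_n}(f,g)\|\to0$ for each pair $f,g\in\g$. It is \textnormal{tame} if at least one of the following holds:
\begin{itemize}
\item[(a)] $\g$ is finite dimensional;
\item[(b)] $\sup_n\|\rho_n(f)\|<\infty$ for each $f\in\g$;
\item[(c)] $\g$ is normed, $\|B_{\rho_n}(f,g)\|\leq C|f||g|$, and $\|\rho_n(f)\|_K\leq C_K|f|$ for each compact $K\subset M$, with constants independent of $n$.
\end{itemize}
\end{definit}

The notion of pseudo-representation is due to Humili\`ere \cite{H}. He works with normed Lie algebras, compactly supported Hamiltonians and uniform convergence on the whole of $\g$, and proves that the limit is a representation. The abelian case is a theorem of Cardin and Viterbo \cite{CV}. Other conditions under which a limit of brackets is the bracket of the limits were found by Buhovsky \cite{B} (a bound on first derivatives) and Arnaud \cite{A} (Tonelli Hamiltonians). Here is our main result.

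\begin{theo}\label{main}
Let $\rho_n$ be a tame pseudo-representation of a Lie algebra $\g$, and let $S\subset\g$ generate $\g$. Assume that, for each $e\in S$, the functions $\rho_n(e)$ are complete and converge uniformly on compact sets to a smooth function. Then there is a unique representation $\rho:\g\to C^\infty(M)$ with $\rho(e)=\lim\rho_n(e)$ for $e\in S$.

Moreover, for every $z\in M$ and every finite set $E\subset\g$, there are points $x_n\to z$ such that $\rho_n(h)(x_n)\to\rho(h)(z)$ for all $h\in E$. In particular, if $\rho_n(h)$ converges uniformly on compact sets, its limit is $\rho(h)$.
\end{theo}

A uniformly convergent sequence of compactly supported functions is bounded. Taking $S=\g$ therefore removes the norm from Humili\`ere's theorem.

\begin{corol}
Let $\g$ be any Lie algebra and $\rho_n:\g\to C_c^\infty(M)$ a pseudo-representation. If each $\rho_n(f)$ converges uniformly to a smooth function $\rho(f)$, then $\rho$ is a representation.
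\end{corol}

\noindent\textit{Remark 1.} Theorem \ref{main} becomes false if we drop completeness, or drop tameness, or only ask that $B_{\rho_n}(f,g)\to0$ on compact sets. Its hypotheses do not force $\rho_n(h)$ to converge uniformly for $h\notin S$, even for $\mathfrak{so}(3)$. Examples are in Appendix \ref{examples}. Limits that are not smooth are treated in Appendix \ref{nonsmooth}.

\medskip
\noindent\textit{Remark 2.} As in \cite{H}, restriction to the symplectic leaves extends the theorem to Poisson manifolds. (On a leaf reduced to a point, read ``point'' for ``ball'' in the proof.)

\medskip
Call a Poisson map $\Phi:M\to M'$ between Poisson manifolds \emph{complete} if $f\circ\Phi$ is complete for all $f\in C_c^\infty(M')$. Proper Poisson maps are complete. Theorem \ref{main}, applied to $\g=S=C_c^\infty(M')$ and $\rho_n(f)=f\circ\Phi_n$, gives the following.

\begin{corol}
A smooth map which is a limit, uniformly on compact sets, of complete Poisson maps $\Phi_n:M\to M'$ is a Poisson map.
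\end{corol}

For diffeomorphisms, this is the Gromov--Eliashberg theorem and its Poisson version by Joksimovi\'c \cite{J}.

\subsection{Quantitative estimates}

For a tuple of functions $F=(F^1,\dots,F^k)$ and a word $I=(i_1,\dots,i_r)$ in the letters $1,\dots,k$, of length $|I|=r$, we set
$$F_I=\{\dots\{\{F^{i_1},F^{i_2}\},F^{i_3}\},\dots,F^{i_r}\}.$$
By the Jacobi identity, every Lie polynomial in $F$ is a linear combination of the $F_I$, with coefficients independent of $F$. The estimate behind Theorem \ref{main} is the following inequality of Landau--Kolmogorov type.

\begin{theo}\label{LK}
Let $F^1,\dots,F^k$ be smooth on an open set $U\subset M$, let $z\in U$ and $N\geq1$. There are $c,C>0$ with the following property. Let $0<\eps\leq c$ and $A\geq1$, and let $G^1,\dots,G^k$ be complete functions on $M$ with
$$\|G^i-F^i\|_U\leq\eps\ \text{ for all }i,\qquad \|G_I\|\leq A\ \text{ for }|I|=N+1.$$
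Then there are points $x,y$ within distance $C\sqrt\eps$ of $z$ such that, for all words $I$ of length $r\leq N$ simultaneously,
$$|G_I(x)-F_I(y)|\leq C\,\eps^{1-\frac{r-1}{N}}A^{\frac{r-1}{N}}.$$
\end{theo}

The exponents are optimal for all $r$ and $N$, on every symplectic manifold (Appendix \ref{examples}). Entov and Polterovich \cite{EP2} used the classical Landau--Kolmogorov inequalities to compare the norms of the brackets of \emph{one} pair of functions. Theorem \ref{LK} compares the brackets of two tuples, whose flows may have nothing in common.

Now let $\g$ have a finite basis $e_1,\dots,e_d$, and define the \emph{defect} of a linear map $\rho:\g\to C^\infty(M)$ by
$$D(\rho)=\max_{i,j}\|B_\rho(e_i,e_j)\|.$$
Question 2 of \cite{H} asks for non-abelian analogues of the lower bounds of \cite{EPZ,Z}, that is, for lower bounds on $D$ near a given $\rho$. In the abelian case, with uniform convergence, $D$ is lower semicontinuous by \cite{EP1}, and Buhovsky \cite{B} found the sharp rate $\eps^{2/3}$. Semicontinuity persists in general, but the rate changes.

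\begin{theo}\label{defect}
Let $\rho:\g\to C^\infty(M)$ be linear, and let $U$ be a neighborhood of a point $z$. There are $c,C>0$ such that every linear map $\rho'$, with all $\rho'(e_i)$ complete and $\|\rho'(e_i)-\rho(e_i)\|_U\leq\eps\leq c$, satisfies
$$D(\rho')\geq\max_{i,j}|B_\rho(e_i,e_j)(z)|-C\sqrt\eps.$$
Hence, on maps with complete $\rho(e_i)$, the defect is lower semicontinuous for uniform convergence on compact sets. If $\rho$ takes values in $C_c^\infty(M)$ and $U=M$, we get $D(\rho')\geq D(\rho)-C\sqrt\eps$. For the Heisenberg algebra, the exponent $1/2$ in this last inequality cannot be improved on any $M$.
\end{theo}

\subsection{Iterated Poisson brackets}

Here $M$ is connected and all functions have compact support. Entov and Polterovich \cite[Section 6]{EP2} raised the problem of the $C^0$ lower semicontinuity of the functionals
\begin{equation}\label{Phi}
\Phi(F)=\sum_j\big(\alpha_j\max p_j(F)-\beta_j\min p_j(F)\big),
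\end{equation}
where the $p_j$ are Lie monomials of one given degree in two variables. They settled degrees two and three \cite{EP1,EP2}, and showed that a single monomial of degree three already fails to be semicontinuous. In higher degree, lower bounds are known for the sum $Q_N(F)$ of the norms of all monomials of degree $N$, see \cite{EPR,BEP}. To our knowledge, its semicontinuity was not known for any $N\geq4$.

\begin{theo}\label{iterated}
Let $N\geq1$, and let $F_n\to F$ uniformly in $C_c^\infty(M)^k$, with $\sup_n\|(F_n)_I\|<\infty$ for $|I|=N+1$. Then, for all Lie polynomials $P,P'$ of degree at most $N$,
$$\max_M\,\{P(F),P'(F)\}\leq\liminf_n\,\max_M\,\{P(F_n),P'(F_n)\}.$$
Consequently, for any number $k$ of functions, \eqref{Phi} is lower semicontinuous whenever all $\alpha_j,\beta_j$ are positive and the $p_j$ span the homogeneous Lie polynomials of their degree. Likewise $Q_N$ is lower semicontinuous for every $N$.
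\end{theo}

\noindent\textit{Question.} Which functionals \eqref{Phi} of degree at least four are semicontinuous when the $p_j$ do not span, or when some coefficients vanish? Theorem \ref{iterated} leaves this open.

\section{Proofs}

\subsection{Shadowing broken orbits}

Fix a word $w=(i_1,\dots,i_m)$. For a tuple $F$, a point $x$ and times $s\in\R^m$, the \emph{broken orbit} of type $w$ is the path along the flows of the $F^i$ with vertices
$$x_0=x,\qquad x_j=\phi_{F^{i_j}}^{s_j}(x_{j-1}).$$
Its \emph{duration} is $\sum|s_j|$. We denote its endpoint and the energies of its legs by
$$w_s^F(x)=x_m,\qquad \sigma^F(x,s)=\big(F^{i_j}(x_{j-1})\big)_{1\leq j\leq m}\in\R^m.$$
Coordinate spaces carry the supremum norm. A \emph{Darboux ball} of radius $R$ is a symplectically embedded closed Euclidean ball of that radius.

We use the energy--capacity inequality of Lalonde and McDuff \cite[Theorem 1.1]{LM}: \emph{in any symplectic manifold, if the flow of a compactly supported Hamiltonian $K_\tau$ displaces a Darboux ball of radius $R$, then $\int(\max K_\tau-\min K_\tau)\,d\tau\geq\pi R^2/2$.}

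Comparing two nearby flows by means of this inequality is Buhovsky's method \cite{B}. We apply it after adding variables which record the energies, as in the usual suspension construction (see \cite{P}). To localize, we modify the limit and leave the approximating functions untouched.

\begin{lem}\label{shadow}
Let $\Sigma\subset[-\ell,\ell]^m$ be a closed cube of side $2a>0$, let $\eps>0$, and let $\Delta\subset M$ be a Darboux ball of radius $\sqrt{3m\ell\eps}$. Let $F$ be a tuple of smooth functions on an open set $U$, whose broken orbits of type $w$ starting in $\Delta$ with times in $\Sigma$ exist and stay in $U$. Let $G$ be a tuple of complete functions on $M$ with $\|G^i-F^i\|_U\leq\eps$. Then there are $x,y\in\Delta$ and $s\in\Sigma$ such that
$$w_s^G(x)=w_s^F(y),\qquad|\sigma^G(x,s)-\sigma^F(y,s)|\leq 6m\ell\eps/a.$$
\end{lem}

\begin{proof}
The union $Z$ of the broken orbits in the statement is compact. Choose $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ near $Z$, and replace $F$ by $G+\chi(F-G)$. This does not affect these orbits or their energies. Now $\|G^i-F^i\|\leq\eps$ on all of $M$. Each $F^i$ is complete: an orbit with finite lifetime would eventually stay outside the support of $\chi$, where it is an orbit of $G^i$.

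Equip $M\times\R^{2m}$ with the form $\omega+\sum d\eta_j\wedge ds_j$. The time-one map of the Hamiltonian $s_jG^i(x)$ moves $x$ by $\phi_{G^i}^{s_j}$, adds $G^i(x)$ to $\eta_j$, and fixes the other coordinates. Take $\beta\geq0$ in $C_c^\infty((0,1))$ with integral $1$, and set
$$H_\tau^G=\beta(\tau-j+1)\,s_j\,G^{i_j}(x)\qquad\text{for }\tau\in[j-1,j],\ 1\leq j\leq m.$$
Its flow $\Psi_\tau^G$ is complete, and
$$\Psi_m^G(x,s,\eta)=\big(w_s^G(x),\,s,\,\eta+\sigma^G(x,s)\big).$$
Define $H^F$ and $\Psi^F$ in the same way. The isotopy $(\Psi_\tau^F)^{-1}\Psi_\tau^G$ preserves $s$. It is generated by $K_\tau=(H_\tau^G-H_\tau^F)\circ\Psi_\tau^F$, and $|K_\tau|\leq\eps\,|s|\,\beta(\tau-j+1)$ for $\tau\in[j-1,j]$.

Let $b=3m\ell\eps/a$ and $W=\Delta\times\Sigma\times[-b,b]^m$. A rectangle with sides $2a$, $2b$ is symplectomorphic to a square of side $2\sqrt{ab}$. So $W$ contains a Darboux ball of radius $R=\sqrt{ab}=\sqrt{3m\ell\eps}$.

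Multiply $K_\tau$ by a cut-off with values in $[0,1]$, compactly supported in $\{|s|<2\ell\}$, and equal to $1$ near the track of $W$ under the isotopy. The motion of $W$ is unchanged, and the integral of the oscillation is now at most $4m\ell\eps<\pi R^2/2$. Hence $W$ is not displaced, which means that $\Psi_m^G(W)$ meets $\Psi_m^F(W)$. Comparing the three components of a common point gives the lemma.
\end{proof}

\subsection{Recovering brackets from energies}

Fix $k$ and $N$. Let $V$ be the space of real families $v=(v_I)$ indexed by the words of length $1\leq|I|\leq N$. Define operators $T_i$ and $\Lambda_t$ on $V$ by
$$(T_iv)_I=\begin{cases}v_{Ii}&\text{if }|I|<N,\\0&\text{if }|I|=N,\end{cases}\qquad\quad(\Lambda_tv)_I=t^{|I|-1}v_I.$$
Given a word $w=(i_1,\dots,i_m)$ and $s\in\R^m$, define $O_s:V\to\R^m$ by
$$(O_sv)_j=\big(e^{s_{j-1}T_{i_{j-1}}}\cdots e^{s_1T_{i_1}}v\big)_{i_j}.$$
The next lemma is a form of the classical linear independence of iterated integrals.

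\begin{lem}\label{observe}
There are a word $w$, a closed cube $\Sigma\subset\R^m$ with nonempty interior and a constant $C$ such that $|v|\leq C|O_sv|$ for all $s\in\Sigma$ and $v\in V$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by the $e^{\tau T_i}$. Suppose that $(\gamma v)_i=0$ for all $\gamma\in\Gamma$ and all letters $i$. Take $\gamma=e^{\tau_1T_{j_1}}\cdots e^{\tau_rT_{j_r}}$ with $0\leq r<N$, and differentiate once in each $\tau_l$ at the origin. This gives $v_{ij_1\dots j_r}=0$, so $v=0$.

Therefore finitely many of the forms $v\mapsto(\gamma_\nu v)_{j_\nu}$ span $V^*$. Choose letters and times so that the partial products in the definition of $O_s$ pass through $\gamma_1,\gamma_2,\dots$ in turn. On reaching $\gamma_\nu$, insert the letter $j_\nu$ with time $0$. For the resulting word and times $s^0$, all these forms are components of $O_{s^0}$. So $O_{s^0}$ is injective, and a small cube centered at $s^0$ will do.
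\end{proof}

We fix $w$ and $\Sigma$ as in this lemma, and $\ell\geq1$ with $\Sigma\subset[-\ell,\ell]^m$.

Consider a smooth map $\xi:M\to V$, and let $G^i=\xi_i$ be its components of length one. We think of $\xi_I$ as an approximation of $G_I$, and put
$$\delta=\max_{|I|<N,\ i}\|\{\xi_I,G^i\}-\xi_{Ii}\|,$$
with $\delta=0$ if $N=1$. Let $A(x)$ be the supremum of the functions $|\{\xi_I,G^i\}|$, $|I|=N$, over all broken orbits of $G$ of duration at most $1$ starting at $x$. The following is a truncated version of the expansion used in \cite[Section 2.1]{H}.

\begin{lem}\label{taylor}
For $s\in\Sigma$ and $0<t\leq1/(m\ell)$,
$$|\sigma^G(x,ts)-O_s\Lambda_t\xi(x)|\leq C\big(t\delta+t^NA(x)\big),$$
where $C$ depends only on $k$ and $N$. In $A(x)$, only the broken orbit of type $w$ with times $ts$ needs to be taken into account.
\end{lem}

\begin{proof}
On the $j$-th leg, with $i=i_j$, the curve $\zeta(\tau)=\Lambda_t\xi(\phi_{G^i}^{t\tau}(x_{j-1}))$ satisfies $\dot\zeta=T_i\zeta+R$, where
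$$R_I=t^{|I|}\big(\{\xi_I,G^i\}-\xi_{Ii}\big)\ \text{ if }|I|<N,\qquad R_I=t^N\{\xi_I,G^i\}\ \text{ if }|I|=N.$$
Thus $|R|\leq t\delta+t^NA(x)$. By variation of constants on each leg, $\Lambda_t\xi(x_{j-1})$ differs from $e^{s_{j-1}T_{i_{j-1}}}\cdots e^{s_1T_{i_1}}\Lambda_t\xi(x)$ by at most $C(t\delta+t^NA(x))$. The component of index $i_j$ of $\Lambda_t\xi(x_{j-1})$ is $\sigma_j^G(x,ts)$.
\end{proof}

\begin{prop}\label{key}
Let $F$ be a $k$-tuple of smooth functions on an open set $U$, and let $z\in U$. There are $c,C>0$ such that the following holds for $0<t\leq c$ and $0<\eps\leq1$. If $\xi:M\to V$ is smooth and the $G^i=\xi_i$ are complete with $\|G^i-F^i\|_U\leq\eps$, then there are $x,y$ within distance $C\sqrt{t\eps}$ of $z$ such that
$$|\xi_I(x)-F_I(y)|\leq C\,t^{1-|I|}\Big(\eps+t\delta+t^N\big(1+A(x)\big)\Big)\qquad\text{for all }|I|\leq N.$$
\end{prop}

\begin{proof}
In a fixed Darboux chart centered at $z$, let $\Delta$ be the ball of radius $\sqrt{3m\ell t\eps}$. If $c$ is small, the broken orbits of $F$ starting in $\Delta$ with times in $t\Sigma$ stay in a fixed compact subset of $U$. Apply Lemma \ref{shadow} to the cube $t\Sigma$. The ratio $\ell/a$ is unchanged by this scaling, so we get $x,y\in\Delta$ and $s\in\Sigma$ with
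$$|\sigma^G(x,ts)-\sigma^F(y,ts)|\leq C\eps.$$
Apply Lemma \ref{taylor} to $\xi$ at $x$, and to $\xi^F=(F_I)$ at $y$. For $\xi^F$ we have $\delta=0$, and the brackets of length $N+1$ are bounded by a constant along the orbit. Hence
$$\big|O_s\Lambda_t\big(\xi(x)-\xi^F(y)\big)\big|\leq C\Big(\eps+t\delta+t^N\big(1+A(x)\big)\Big),$$
and Lemma \ref{observe} concludes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{LK} and \ref{main}}

Theorem \ref{LK} is Proposition \ref{key} with $\xi_I=G_I$, $\delta=0$ and $t=(\eps/A)^{1/N}$. For Theorem \ref{main}, we need to control $A(x)$.

\begin{lem}\label{gronwall}
Let $\g$ be normed and $e_1,\dots,e_k\in\g$. Let $\rho:\g\to C^\infty(M)$ be linear with $\|B_\rho(f,g)\|\leq b|f||g|$, and assume that $\nu(x)=\sup_{|f|\leq1}|\rho(f)(x)|$ is locally bounded. Along any broken orbit of the $\rho(e_i)$ of duration at most $1$ starting at $x$, we have $\nu\leq C(\nu(x)+b)$, with $C$ independent of $\rho$.
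\end{lem}

\begin{proof}
For $|f|\leq1$, the derivative of $\rho(f)$ along the flow of $\rho(e_i)$ is $\rho([f,e_i])+B_\rho(f,e_i)$, which is bounded by $C(\nu+b)$. Integrate and take the supremum over $f$. Since $\nu$ is lower semicontinuous and bounded on the orbit, the integral form of Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z\in M$ and a relatively compact open neighborhood $U$ of $z$. Take $e_1,\dots,e_k\in S$ and $N\geq1$, and write $e_I=[\dots[e_{i_1},e_{i_2}],\dots,e_{i_r}]$. In case (a), enlarge the family and $N$ so that the $e_I$ with $|I|\leq N$ span $\g$. Put
$$F^i=\lim\rho_n(e_i),\qquad\xi_I^n=\rho_n(e_I).$$
Let $\delta_n$ and $A_n(x)$ be the quantities attached to $\xi^n$. Since
$$\{\xi_I^n,\xi_i^n\}=\rho_n(e_{Ii})+B_{\rho_n}(e_I,e_i),$$
we have $\delta_n\to0$. Moreover, for large $n$,
\begin{equation}\label{growth}
A_n(x)\leq C\big(1+|\xi^n(x)|\big)\qquad\text{for }x\in U.
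\end{equation}
Indeed, $A_n$ is bounded in case (b). In case (c), it is bounded on $U$ by Lemma \ref{gronwall}. In case (a), the same lemma applies to any norm on $\g$, and the function $\nu$ of $\rho_n$ is at most $C|\xi^n|$.

Choose positive numbers $\eps_n\to0$ with $\|\xi_i^n-F^i\|_U\leq\eps_n$, and set $t_n=(\eps_n+\delta_n)^{1/N}$. Proposition \ref{key} and \eqref{growth} give points $x_n,y_n\to z$ with
$$|\xi^n(x_n)-\xi^F(y_n)|\leq Ct_n\big(1+|\xi^n(x_n)|\big).$$
As $t_n\to0$, the sequence $\xi^n(x_n)$ is bounded, and therefore
\begin{equation}\label{jets}
\rho_n(e_I)(x_n)\to F_I(z)\qquad\text{for all }|I|\leq N.
\end{equation}

Any relation among the elements of $S$ can be written $\sum c_Ie_I=0$ for suitable $e_1,\dots,e_k$ and $N$. By \eqref{jets} and the linearity of $\rho_n$, it implies $\sum c_IF_I(z)=0$, and this holds for every $z$. So the morphism from the free Lie algebra on $S$ to $C^\infty(M)$ given by $e\mapsto\lim\rho_n(e)$ factors through a representation $\rho$ of $\g$. It is unique because $S$ generates $\g$. The second assertion is \eqref{jets}, once the $e_i$ and $N$ are chosen so that the span of the $e_I$ contains $E$.
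\end{proof}

\subsection{Proof of Theorem \ref{defect}}

\begin{lem}\label{two}
Let $t,\eps>0$ and let $\Delta$ be a Darboux ball of radius $\sqrt{12t\eps}$. Let $F,G$ be smooth functions on an open set $U$. Assume that their broken orbits of type $(1,2)$ starting in $\Delta$ with times in $[t,2t]^2$ exist, and that their union $Z$ lies in $U$. Let $F',G'\in C^\infty(M)$, with $G'$ complete and $\|F'-F\|_U,\|G'-G\|_U\leq\eps$. Then there are $p,q\in Z$ and $\tau\in[0,2t]$ such that
$$\big|\{F',G'\}(\phi_{G'}^\tau(p))-\{F,G\}(q)\big|\leq50\,\eps/t.$$
\end{lem}

\begin{proof}
After shrinking $U$ around $Z$, we may assume that $F$ is the restriction of a compactly supported function on $M$, still denoted $F$. Apply Lemma \ref{shadow} to the pairs $(F,G)$ and $(F,G')$, with $m=2$, $\ell=2t$ and $a=t/2$. We obtain two broken orbits with the same times $s$, with vertices $y_j$ and $x_j$ respectively, such that
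$$x_2=y_2,\qquad|F(x_1)-F(y_1)|=|F(x_0)-F(y_0)|\leq48\eps.$$
The points $x_1$ and $x_2$ lie in $Z$, so $F'(x_2)-F'(x_1)$ and $F(y_2)-F(y_1)$ differ by at most $50\eps$. Now apply the mean value theorem to $\tau\mapsto F'(\phi_{G'}^\tau(x_1))-F(\phi_G^\tau(y_1))$ on $[0,s_2]$, and take $p=x_1$, $q=\phi_G^\tau(y_1)$.
\end{proof}

Let $f=e_i$, $g=e_j$ realize the maximum in Theorem \ref{defect}, and put $h=[f,g]$. We may assume that $U$ is open and relatively compact, and that $D(\rho')\leq|B_\rho(f,g)(z)|$, since otherwise there is nothing to prove. By Lemma \ref{gronwall}, the function
$$\{\rho'(h),\rho'(g)\}=\rho'([h,g])+B_{\rho'}(h,g)$$
is then bounded, independently of $\rho'$, on the orbits of $\rho'(g)$ of duration at most $1$ starting in $U$.

Apply Lemma \ref{two} to $\rho(f),\rho(g),\rho'(f),\rho'(g)$, with $t=\sqrt\eps$ and a ball centered at $z$ in a fixed Darboux chart. The points $p,q$ are within $Ct$ of $z$. At the point $p'=\phi_{\rho'(g)}^\tau(p)$ we have
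\begin{align*}
\{\rho'(f),\rho'(g)\}(p')&=\{\rho(f),\rho(g)\}(z)+O(t),\\
\rho'(h)(p')&=\rho'(h)(p)+O(t)=\rho(h)(z)+O(t).
\end{align*}
Hence $|B_{\rho'}(f,g)(p')-B_\rho(f,g)(z)|\leq C\sqrt\eps$, which proves the inequality. Semicontinuity follows since $z$ is arbitrary, and for compactly supported $\rho$ we choose $z$ where $D(\rho)$ is attained. Optimality is Example 4 in Appendix \ref{examples}.\hfill$\Box$

\subsection{Proof of Theorem \ref{iterated}}

If $M$ is closed, we subtract constants so that all functions have mean zero. We work in the universal cover of the group of compactly supported Hamiltonian diffeomorphisms, and $\phi_H^t$ now denotes the canonical lift. Hofer's pseudo-distance $d$ on this group is bi-invariant. It satisfies $d(\phi_H^u,\phi_K^u)\leq2\int_0^u\|H_\tau-K_\tau\|\,d\tau$ for compactly supported Hamiltonians, of mean zero if $M$ is closed.

\begin{lem}\label{hofer}
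Under the hypotheses of Theorem \ref{iterated}, $d(\phi^1_{P(F_n)},\phi^1_{P(F)})\to0$ for every Lie polynomial $P$ of degree at most $N$.
\end{lem}

\begin{proof}
Let $G$ stand for $F$ or for one of the $F_n$, and let $A$ be a common bound for their brackets of length $N+1$. There is a linear form $\lambda$ on $V$ such that $P(G)=\lambda(\xi^G)$, where $\xi^G=(G_I)$.

Fix $0<t\leq1/(m\ell)$. Identifying $V^*$ with $V$, set
$$v(s)=O_s(O_s^{\top}O_s)^{-1}\Lambda_t^{-1}\lambda\in\R^m,\qquad s\in\Sigma.$$
By Lemma \ref{observe}, $v$ is smooth and $|v|\leq Ct^{1-N}$. It satisfies $\langle v(s),O_s\Lambda_t\,\cdot\,\rangle=\lambda$. Lemma \ref{taylor}, with $\delta=0$, gives
\begin{equation}\label{approx}
\big\|\langle v(s),\sigma^G(\cdot,ts)\rangle-P(G)\big\|\leq CAt\qquad\text{for }s\in\Sigma.
\end{equation}
Let $s(u)$ solve $t\dot s=-v(s)$, starting from the center of $\Sigma$. It stays in $\Sigma$ for $0\leq u\leq1/L$, where the integer $L$ depends on $t$ but not on $G$. Put
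$$\theta_u^G=\big(w^G_{ts(u)}\big)^{-1}\,w^G_{ts(0)}.$$
The derivative of $(w_s^G)^{-1}$ with respect to $s_j$ is $-X_{\sigma_j^G(\cdot,s)}\circ(w_s^G)^{-1}$. So the path $\theta_u^G$, which starts at the identity, is generated by $\langle v(s(u)),\sigma^G(\cdot,ts(u))\rangle$. This Hamiltonian has mean zero if $M$ is closed. By \eqref{approx},
$$d\big(\phi_{P(G)}^{1/L},\theta^G_{1/L}\big)\leq2CAt/L.$$
On the other hand, $\theta^G_{1/L}$ is a product of $2m$ flows of the $G^i$, with times independent of $G$. Bi-invariance thus gives $d(\theta_{1/L}^{F_n},\theta_{1/L}^F)\to0$. Using bi-invariance again,
$$\limsup_n d\big(\phi^1_{P(F_n)},\phi^1_{P(F)}\big)\leq L\,\limsup_n d\big(\phi^{1/L}_{P(F_n)},\phi^{1/L}_{P(F)}\big)\leq4CAt.$$
Since $C$ does not depend on $t$, the lemma follows.
\end{proof}

The rest is the argument of Entov and Polterovich. Let $\mu$ be the positive part of Hofer's norm, that is, the infimum of $\int_0^1\max H_\tau\,d\tau$ over the normalized Hamiltonians generating a given element. It is $1$-Lipschitz for $d$. In \cite[Sections 2.1 and 2.2]{EP1}, it is shown, using a theorem of McDuff, that for normalized autonomous $H,K$ and $s>0$,
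$$\mu\big([\phi_H^s,\phi_K^s]\big)\leq s^2\max_M\,\{H,K\},\qquad\lim_{s\to0}s^{-2}\mu\big([\phi_H^s,\phi_K^s]\big)=\max_M\,\{H,K\}.$$
Lemma \ref{hofer}, applied to $sP$ and $sP'$, shows that the commutators built from $F_n$ converge for $d$ to the one built from $F$. Therefore
$$s^{-2}\mu\big([\phi_{P(F)}^s,\phi_{P'(F)}^s]\big)\leq\liminf_n\,\max_M\,\{P(F_n),P'(F_n)\}.$$
Letting $s\to0$ proves the first assertion.

For the second, let the $p_j$ have degree $N+1\geq2$ (degree one is trivial). Pass to a subsequence along which $\Phi(F_n)$ tends to its lower limit, which we may assume finite. A compactly supported Poisson bracket has integral zero, so $\max p_j\geq0\geq\min p_j$. Hence each $p_j(F_n)$ is bounded, and so are all brackets of length $N+1$, since the $p_j$ span. Both $p_j$ and $-p_j$ are brackets of two monomials of degree at most $N$, so the first assertion applies to every term of $\Phi$. The same argument works for $Q_{N+1}$.\hfill$\Box$

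\appendix

\section{Examples}\label{examples}

Examples 1, 3 and 4 are variations on an example of Polterovich, see \cite{H}. They live on an annulus with coordinates $(p,\theta)$, where $\theta\in\R/2\pi\mathbb Z$ and $\{p,\theta\}=1$. The Heisenberg algebra has basis $f,g,h$, with $[f,g]=h$ central.

\medskip
\noindent\textit{Example 1: the hypotheses of Theorem \ref{main}.} On $\{1<p<2\}$, the functions
$$F_n=\sqrt{2p/n}\,\cos n\theta,\qquad G_n=\sqrt{2p/n}\,\sin n\theta$$
satisfy $\{F_n,G_n\}=1$. So $(F_n,G_n,1)$ are representations of the Heisenberg algebra, and their uniform limit $(0,0,1)$ is not one. Only completeness fails here.

Let $\chi_n(p)$ be compactly supported cut-offs, equal to $1$ on any given compact set for large $n$. The triples $(\chi_nF_n,\chi_nG_n,\chi_n)$ are complete and have the same limit, and $B_{\rho_n}\to0$ on compact sets.

Finally, $\chi_nF_n$ and $\chi_nG_n$ define representations of the free Lie algebra on two generators by complete functions. They converge on compact sets, on every element of this algebra, and the limit is not a representation. Only tameness fails here.

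\medskip
\noindent\textit{Remark.} Section 2.3 of the arXiv version of \cite{H} states that the functions $n^{-1/2}e^{s/2}\cos n\theta$ are complete on $(\R\times S^1,e^sds\wedge d\theta)$, which would contradict Theorem \ref{main}. They are not complete: on the invariant lines $\cos n\theta=0$, the quantity $e^{s/2}$ varies at constant nonzero speed, so it reaches $0$ in finite time.

\medskip
\noindent\textit{Example 2: convergence on generators only.} The diagonal action of $SO(3)$ on $S^2\times S^2$ gives a representation $\rho$ of $\mathfrak{so}(3)$ by the functions $x_1+x_2$, $y_1+y_2$, $z_1+z_2$. The first two generate, and they vanish on the arc
$$u\mapsto\big((\cos u,0,\sin u),(-\cos u,0,\sin u)\big),\qquad0\leq u\leq\pi/2.$$
The third equals $2\sin u$ there. Let $\psi_n$ be a Hamiltonian diffeomorphism, supported in the $1/n$-neighborhood of the arc, sending one end to the other. The representations $\rho(\cdot)\circ\psi_n$ converge uniformly to $\rho$ on the two generators, but not on their bracket.

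\medskip
The next two examples have compact support in an arbitrarily thin annulus $\{|p|<p_0\}$. Every symplectic manifold contains the product of such an annulus with a small ball. To transplant the examples, multiply the functions by a bump function $\chi$ on the ball with values in $[0,1]$, equal to $1$ near the center (and multiply $H$ by $\chi^2$ in Example 4). A bracket of length $j$ is then multiplied by $\chi^j$.

\medskip
\noindent\textit{Example 3: the exponents in Theorem \ref{LK}.} Let $2\leq r\leq N$ and $F=0$. Take compactly supported functions $a(p),b(p)$ bounded by $1$, with $a^{(r-1)}(0)\neq0$ and $b=1$ near the support of $a$. Let $G$ consist of the real and imaginary parts of
$$Z=\eps\,a(p)\,e^{-i(r-1)n\theta},\qquad W=\eps\,b(p)\,e^{in\theta}.$$
Brackets of length $j$ are $O(\eps^jn^{j-1})$. So when $\eps^{N+1}n^N\geq1$ we may take $A=C\eps^{N+1}n^N$, and the bound of Theorem \ref{LK} is of order $\eps^rn^{r-1}$.

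Bracketing $Z$ with $W$ a total of $r-1$ times gives $\eps^r(in)^{r-1}a^{(r-1)}(p)$, and this is a fixed linear combination of the $G_I$ with $|I|=r$. Hence the bound is attained, up to a constant, at every point of a fixed neighborhood of $\{p=0\}$. The choice $r=N$, $\eps=n^{-(N-1)/N}$ also shows that bounds on the brackets of length at most $N$ would not suffice.

\medskip
\noindent\textit{Example 4: the exponent in Theorem \ref{defect}.} Let $H(p)$ be compactly supported, with $H=1-p^2$ near $0$ and $0\leq H<1$ for $p\neq0$. On the Heisenberg algebra, set $\rho(f)=\rho(g)=0$ and $\rho(h)=-H$. Then $D(\rho)=1$.

Choose $a\in C_c^\infty((-1,1))$ with $a(0)a'(0)<0$. Fix $\kappa>0$ so small that $2\kappa\|a\|\leq1/2$ and that $u^2-\kappa^2(aa')(u)\geq\kappa'$ on $[-1,1]$, for some $\kappa'\in(0,1)$. With $r=n^{-1/5}$, put $\rho_n(h)=-H$ and
$$\rho_n(f)=\kappa r^4a(p/r)\cos n\theta,\qquad\rho_n(g)=\kappa r^4a(p/r)\sin n\theta.$$
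For large $n$ we get
$$|B_{\rho_n}(f,g)|=\big|H(p)+\kappa^2r^2(aa')(p/r)\big|\leq1-\kappa'r^2.$$
Also $|B_{\rho_n}(h,f)|$ and $|B_{\rho_n}(h,g)|$ are at most $2r\cdot\kappa r^4n\|a\|\leq1/2$. Thus $D(\rho_n)\leq D(\rho)-\kappa'r^2$, while $\rho_n$ is within $O(r^4)$ of $\rho$.

\section{Limits that are not smooth}\label{nonsmooth}

Continuous limits of pseudo-representations are called \emph{continuous Hamiltonian representations} in \cite{H}. They satisfy the bracket relations wherever these make sense.

\begin{prop}
Let $\rho_n$ be a tame pseudo-representation. Assume that, for every $f\in\g$, the functions $\rho_n(f)$ are complete and converge uniformly on compact sets to a function $\rho(f)$. If $\rho(f)$ and $\rho(g)$ are differentiable at a point $z$, then $\{\rho(f),\rho(g)\}(z)=\rho([f,g])(z)$.
\end{prop}

\begin{proof}
Put $h=[f,g]$. Either (b) holds or Lemma \ref{gronwall} applies. In both cases, for large $n$, the functions $\{\rho_n(h),\rho_n(g)\}$ are uniformly bounded on the orbits of $\rho_n(g)$ of duration at most $1$ starting near $z$.

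In a Darboux chart centered at $z$, let $F,G$ be the affine approximations of $\rho(f),\rho(g)$ at $z$, and let $U_r$ be the open ball of radius $r$. Choose $\eps(r)=o(r)$ strictly larger than $\|\rho(f)-F\|_{U_r}$ and $\|\rho(g)-G\|_{U_r}$. Take $t=\kappa r$, where the constant $\kappa>0$ is so small that broken orbits of $(F,G)$ of duration $4t$ have length at most $r/2$.

For small $r$ we have $\sqrt{12t\eps(r)}<r/2$. So Lemma \ref{two} applies to $\rho_n(f),\rho_n(g)$ on $U_r$ when $n$ is large. The bracket $\{F,G\}$ is the constant $\{\rho(f),\rho(g)\}(z)$, and we obtain points $p_n\in U_r$ with
$$\big|\rho_n(h)(p_n)-\{\rho(f),\rho(g)\}(z)\big|\leq50\,\eps(r)/t+Ct+\|B_{\rho_n}(f,g)\|.$$
Let $n\to\infty$ and then $r\to0$. Since $\rho(h)$ is continuous, the result follows.
\end{proof}

\end{document}
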